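\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}

\title{Fault-Tolerant Facility Location with Constant Budget Balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a cross-monotonic cost sharing scheme for metric fault-tolerant facility location that recovers at least $1/6$ of the optimal cost. It yields a $6$-budget-balanced group-strategyproof mechanism, even when the agents bid for the number of facilities serving them. The best previous factor, due to Bleischwitz and Schoppmann \cite{BS}, was $3L$, where $L$ is the highest service level. No cross-monotonic scheme achieves a factor below $3$. Our prices measure the worst outcome for an agent among all solutions that are stable against a random sequence of offers; computing them may take exponential time. On the algorithmic side, we show that local search has locality gap exactly $3$ for arbitrary non-uniform requirements. This gives a combinatorial polynomial time $(1+\sqrt2+\varepsilon)$-approximation, compared with the factor $O(\log L)$ of the primal-dual algorithm of Jain and Vazirani \cite{JV03}.
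\end{abstract}

\section{Introduction}

Shared infrastructure is cheaper than the sum of private solutions, but someone has to decide who is served and who pays. When only the users know what the service is worth to them, this becomes a problem of mechanism design. The payments should cover a good part of the cost, and no coalition of users should profit from lying.

The standard tool is a \emph{cross-monotonic} cost sharing scheme, in which the share of an agent never rises when others join. Every such scheme gives a group-strategyproof mechanism \cite{Moulin,MS}. For metric facility location the power of these schemes is known exactly. P\'al and Tardos \cite{PT} recover one third of the optimal cost, and Immorlica, Mahdian and Mirrokni \cite{IMM} show that no larger fraction is possible.

Much less is known once facilities may fail. In \emph{fault-tolerant facility location}, agent $j$ must be connected to $r_j$ distinct open facilities, where the requirements $r_j\le L$ vary between agents. Rounding the LP relaxation gives a constant factor approximation \cite{GMM,SS,BSS}. For cost sharing schemes and for combinatorial algorithms, however, the known guarantees deteriorate with $L$. We remove the dependence on $L$ from both.

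\smallskip
\noindent\textbf{Budget balance.}
The scheme of \cite{PT} lets each agent contribute to all nearby facilities, even after she has been connected. This makes the shares monotone, but it fails for unequal requirements. For example, place $L$ facilities of unit cost at one point, together with one agent of requirement $L$ and a large crowd of requirement $1$. The crowd appears to pay for all $L$ facilities, although it needs only one. The demanding agent is then charged almost nothing, and about a $1/L$ fraction of the cost is recovered.

The first group-strategyproof mechanism for the fault-tolerant problem was given by Bleischwitz and Schoppmann \cite{BS}. It is $3L$-budget-balanced, which leaves a gap of a factor $L$ to the lower bound. We reduce this gap to a factor $2$.

Our prices come from an imaginary market. From time to time, each agent makes an \emph{offer} with a random budget for the facilities near her. A set of open facilities is \emph{stable} if no offer can be acted upon: either the agent already has enough open facilities nearby, or all nearby facilities that she can afford are open. An agent's price for her $p$-th connection is proportional to the expected time after which \emph{every} stable set provides that connection.

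Higher demands make more offers relevant and leave fewer stable sets, so these prices are automatically cross-monotonic. They also pay for a solution, because a greedy response to the offers produces a stable set. The difficulty is overcharging. Each agent is billed for her own worst stable set, and different agents may have very different worst cases. We control all of them at once by a system of \emph{tokens}, which can be exchanged for distinct facilities in a stable set and also in an optimal solution.

Our main result is the following; the definitions are given in Section~\ref{sec:model}.

\begin{theorem}\label{thm:main}
Every instance of metric fault-tolerant facility location has a cross-monotonic cost sharing scheme that is $6$-budget-balanced. Moreover, there is a deterministic $6$-budget-balanced group-strategyproof mechanism for agents with non-increasing marginal values for the service levels $1,\dots,L$.
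\end{theorem}

This is an existence result. The prices can be found by solving a linear program of exponential size, and we do not know how to compute them in polynomial time.

\smallskip
\noindent\textbf{Combinatorial algorithms.}
Unequal requirements are also an obstacle in the optimization problem. The primal-dual algorithm of Jain and Vazirani \cite{JV03} has ratio $O(\log L)$, and the constant guarantees for greedy algorithms \cite{JMMSV,SS} assume that all requirements are equal. We show that the usual local search, which opens, closes or swaps one facility at a time, loses nothing when the requirements differ.

\begin{theorem}\label{thm:local}
For arbitrary requirements, every local optimum of metric fault-tolerant facility location costs at most $3$ times the optimum, and this bound is tight. For every $\varepsilon>0$, local search with scaled opening costs gives a $(1+\sqrt2+\varepsilon)$-approximation in polynomial time.
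\end{theorem}

LP rounding achieves a smaller ratio \cite{BSS}. To our knowledge, Theorem~\ref{thm:local} gives the first constant factor for non-uniform requirements that does not involve solving the LP relaxation.

\subsection{Related work}

Cross-monotonic schemes recovering a constant fraction of the cost are known for Steiner tree \cite{JV01}, Steiner forest \cite{KLSZ}, facility location \cite{PT} and single-source rent-or-buy \cite{PT,GST}. They do not exist for vertex cover or set cover \cite{IMM}, so a constant integrality gap is not sufficient.

When agents can receive several levels of service, cross-monotonicity alone does not guarantee truthfulness. Bleischwitz and Schoppmann \cite{BS} extended Moulin's mechanism to this setting by imposing further conditions on the marginal prices. The conditions and the mechanism in Section~\ref{sec:model} follow their work; our contribution is the construction of the prices. Mehta, Roughgarden and Sundararajan \cite{MRS} also treat fault-tolerant facility location. Their acyclic mechanisms are weakly group-strategyproof, with a budget balance factor that grows with $L$.

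The optimization problem was introduced in \cite{JV03}. Guha, Meyerson and Munagala \cite{GMM} obtained the first constant factor. It was improved to $2.076$ by Swamy and Shmoys \cite{SS} and to $1.725$ by Byrka, Srinivasan and Swamy \cite{BSS}. For $L=1$, local search was first analyzed by Korupolu, Plaxton and Rajaraman \cite{KPR}, and Arya et al.\ \cite{Arya} proved that its locality gap is $3$.

We use several ideas from this literature. Gupta, Srinivasan and Tardos \cite{GST} obtain cross-monotonic shares by averaging over a random sample. Opening a facility with probability inversely proportional to its cost goes back to Meyerson \cite{Meyerson}. Our analysis of local search follows the outline of \cite{Arya}, with the cost scaling of Charikar and Guha \cite{CG}. As in Gupta and Tangwongsan \cite{GT}, the test moves are chosen by distances between facilities. We replace their nearest neighbor map by a greedy matching, which keeps the connections of each agent distinct.

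\smallskip
Section~\ref{sec:sharing} describes the mechanism, constructs the prices and proves Theorem~\ref{thm:main}. Section~\ref{sec:local} is devoted to local search, and Section~\ref{sec:concl} lists the questions that remain.

\section{The cost sharing scheme and its budget balance}\label{sec:sharing}

\subsection{Prices and the mechanism}\label{sec:model}

We are given a set $F$ of $m$ facilities with opening costs $f_i\ge0$, a set $N$ of agents, a metric $d$ on $F\cup N$, and a highest service level $L\le m$. We write
\[
B(j,t)=\{i\in F: d(i,j)\le t\},\qquad f(Z)=\sum_{i\in Z}f_i,\qquad a^+=\max\{a,0\}.
\]
A \emph{demand vector} is an element $r\in\{0,\dots,L\}^N$. Its truncation $r\wedge p$ has entries $\min\{r_j,p\}$. If the set $Z\subseteq F$ is opened, agent $j$ connects to the $r_j$ nearest members of $Z$. The total length of these connections is
\begin{equation}\label{eq:conn}
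C_r(Z)=\sum_{j\in N}\int_0^\infty\bigl(r_j-|Z\cap B(j,t)|\bigr)^+\,dt ,
\end{equation}
which is infinite if $|Z|<\max_j r_j$. Let $\OPT(r)=\min_Z\,\bigl(f(Z)+C_r(Z)\bigr)$.

\smallskip
\noindent\textbf{Valid schemes.}
A \emph{scheme} specifies a price $x_j^p(r)\ge0$ for every demand vector $r$, agent $j$ and level $1\le p\le r_j$. Agent $j$ pays the sum of her $r_j$ prices. We call the scheme \emph{valid} if the following hold whenever the prices involved are defined.
\begin{itemize}
\item[(P1)] The prices are cross-monotonic: $x_j^p(r')\le x_j^p(r)$ if $r\le r'$.
\item[(P2)] Demand above level $p$ does not affect level $p$: $x_j^p(r)=x_j^p(r\wedge p)$.
\item[(P3)] Higher levels are no cheaper: $x_j^p(r)\le x_j^{p+1}(r)$.
\end{itemize}
It is \emph{$\beta$-budget-balanced} if, for every $r$,
\begin{equation}\label{eq:bb}
\frac1\beta\OPT(r)\le\sum_{j\in N}\sum_{p=1}^{r_j}x_j^p(r)\le\OPT(r).
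\end{equation}
If each agent has a fixed requirement and is either served fully or not at all, then (P1) gives a cross-monotonic scheme in the usual sense.

\smallskip
\noindent\textbf{Mechanism definition.}
Agent $j$ has private marginal values $v_j^1\ge\dots\ge v_j^L$ and submits bids for the $L$ levels. Her utility in the outcome $r$ is $\sum_{p\le r_j}(v_j^p-x_j^p(r))$. The mechanism is as follows.
\begin{enumerate}
\item[(0)] Set $q_j:=0$ for all $j\in N$.
\item[(1)] For $p=1,\dots,L$ do
\begin{enumerate}
\item[(1-1)] Set $q_j:=p$ for every agent with $q_j=p-1$.
\item[(1-2)] While some agent with $q_j=p$ bids less than $x_j^p(q)$ for level $p$, take the first such agent in a fixed order and set $q_j:=p-1$.
\end{enumerate}
\item[(2)] Serve $q$ by an optimal solution and charge the prices $x_j^p(q)$.
\end{enumerate}
By (P2), the prices of level $p$ do not change after round $p$. Hence no agent pays more for a level than she bid for it. The mechanism is \emph{group-strategyproof} if no coalition can misreport so that none of its members loses and at least one gains. We include a proof of this property for completeness (cf.\ \cite{BS}).

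\begin{lemma}\label{lem:gsp}
For a valid scheme, the mechanism is group-strategyproof.
\end{lemma}
\begin{proof}
Let $r$ be the truthful outcome, and let $r'$ be the outcome after a coalition misreports. Suppose first that $r'\le r$. Every level received in $r$ has nonnegative surplus, and by (P1) no price is lower in $r'$. Hence nobody gains.

Otherwise, let $p$ be the smallest level with $r'\wedge p\not\le r\wedge p$. In round $p$ of the truthful run, we have $q\ge r'\wedge p$ after step (1-1). Some agent $j$ with $r'_j\ge p$ is lowered in step (1-2); consider the first one. Just before she is lowered, $q\ge r'\wedge p$ still holds, so
\[
v_j^p<x_j^p(q)\le x_j^p(r'\wedge p)=x_j^p(r').
\]
As $j$ receives level $p$ in $r'$, she must have misreported, and thus belongs to the coalition. Her truthful level is $r_j=p-1$. By (P1), (P2) and the choice of $p$, her first $p-1$ levels are no cheaper in $r'$ than in $r$. By (P3) and the monotonicity of her values, each of the levels $p,\dots,r'_j$ has negative surplus in $r'$. So $j$ strictly loses.
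\end{proof}

It remains to construct a valid $6$-budget-balanced scheme. Until the end of the proof of Theorem~\ref{thm:main}, we assume that $\varphi=\min_i f_i$ is positive.

\subsection{Offers and stable sets}\label{sec:offers}

\noindent\textbf{The offers.}
Each agent independently makes offers at the times of a Poisson process of rate $1/\varphi$ on $[0,\infty)$. Each offer has an independent budget $b$, with $\Pr[b\ge y]=\varphi/y$ for $y\ge\varphi$. We write $(j,s,b)$ for an offer of agent $j$ at time $s$. The offers do not depend on the demand vector. Almost surely their times are distinct, and every bounded interval contains finitely many of them.

The offers of an agent with budget at least $f_i$ arrive at rate $1/f_i$. Thus waiting to buy a facility costs one unit per unit of time in expectation, whatever its opening cost. We use this in the following form.

\begin{lemma}\label{lem:rate}
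For each agent $j$ and time $t$, let $\Lambda_j(t)\subseteq F$ be determined, measurably, by $t$ and the offers made strictly before $t$. Charge an offer $(j,t,b)$ the amount $f_i$ for every $i\in\Lambda_j(t)$ with $f_i\le b$. Then the expected total charge is
\[
\E\sum_{j\in N}\int_0^\infty|\Lambda_j(t)|\,dt .
\]
\end{lemma}
\begin{proof}
Fix $i$ and $j$. The indicator of $i\in\Lambda_j(t)$ is a predictable process. By the compensation formula for Poisson processes \cite{Bremaud}, the expected number of offers of $j$ charged for $i$ is $f_i^{-1}\,\E\int_0^\infty\mathbf 1[i\in\Lambda_j(t)]\,dt$. Multiply by $f_i$ and sum.
\end{proof}

\noindent\textbf{Scheme definition.}
A facility $i$ is \emph{affordable} for the offer $(j,s,b)$ if $i\in B(j,s)$ and $f_i\le b$. A set $Z\subseteq F$ is \emph{$(r,t)$-stable} if every offer $(j,s,b)$ with $s\le t$ satisfies at least one of the following:
\begin{itemize}
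\item[(S1)] $|Z\cap B(j,s)|\ge r_j$;
\item[(S2)] $Z$ contains all facilities affordable for the offer.
\end{itemize}
For $1\le p\le r_j$, the \emph{waiting time} of agent $j$ for level $p$ is
\[
W_j^p(r)=\inf\bigl\{t\ge0:\ |Z\cap B(j,t)|\ge p\ \text{ for every $(r\wedge p,t)$-stable set } Z\bigr\}.
\]
As $t$ increases, the ball grows and the family of stable sets shrinks. So the condition in the braces holds for all $t>W_j^p(r)$. We define the prices by
\begin{equation}\label{eq:price}
x_j^p(r)=\frac13\max_{1\le k\le p}\E\,W_j^k(r).
\end{equation}
Their finiteness will follow from Lemma~\ref{lem:upper}.

\begin{lemma}\label{lem:valid}
The scheme \eqref{eq:price} is valid.
\end{lemma}
\begin{proof}
If $r\le r'$, then every $(r'\wedge k,t)$-stable set is $(r\wedge k,t)$-stable. Hence $W_j^k(r')\le W_j^k(r)$ for every realization of the offers, which gives (P1). For $k\le p$, the time $W_j^k(r)$ depends on $r$ only through $r\wedge p$, which gives (P2). The maximum in \eqref{eq:price} ensures (P3).
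\end{proof}

\noindent\textbf{Recovering the cost.}
We obtain a solution by responding to the offers greedily.

\begin{lemma}\label{lem:lower}
For every $r$, we have $\OPT(r)\le6\sum_j\sum_{p\le r_j}x_j^p(r)$.
\end{lemma}
\begin{proof}
Start with all facilities closed. Let $Z_t$ be the set of facilities opened up to and including time $t$, and let $Z_{t-}$ be the set opened strictly before $t$. Put
\[
D_j(t)=\bigl(r_j-|Z_{t-}\cap B(j,t)|\bigr)^+ .
\]
Let $\Lambda_j(t)$ consist of the $D_j(t)$ cheapest facilities in $B(j,t)\setminus Z_{t-}$, or of all of them if there are fewer. Ties are broken by a fixed order. At an offer $(j,t,b)$, we open the members of $\Lambda_j(t)$ of cost at most $b$.

If an affordable facility stays closed, then the list had $D_j(t)$ members, all of them at most as expensive as this facility. They have all been opened, so (S1) holds. Otherwise (S2) holds. Both conditions survive later openings. Therefore $Z_t$ is $(r,t)$-stable, and hence $(r\wedge p,t)$-stable for every $p$.

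It follows that $|Z_t\cap B(j,t)|\ge p$ whenever $t>W_j^p(r)$. Since $Z_t=Z_{t-}$ for all but finitely many $t$, we get
\[
\int_0^\infty D_j(t)\,dt\le\sum_{p=1}^{r_j}W_j^p(r).
\]
Let $Z$ be the final set of open facilities. By \eqref{eq:conn}, $C_r(Z)\le\sum_j\int_0^\infty D_j(t)\,dt$. By Lemma~\ref{lem:rate}, $\E f(Z)\le\E\sum_j\int_0^\infty D_j(t)\,dt$. Consequently,
\[
\OPT(r)\le\E\bigl[f(Z)+C_r(Z)\bigr]\le2\sum_j\sum_{p\le r_j}\E\,W_j^p(r)\le6\sum_j\sum_{p\le r_j}x_j^p(r).\qedhere
\]
\end{proof}

\subsection{Bounding the total payment}\label{sec:tokens}

Fix a demand vector $r$ and an optimal set $O$ for it. Order $O$ by non-decreasing opening cost, breaking ties arbitrarily, and denote this strict order by $\prec$.

\smallskip
\noindent\textbf{Tokens.}
A \emph{token} $e$ consists of an owner $j_e\in N$, a ball $B_e=B(j_e,s)$ for some $s\ge 0$, and a label $o_e\in O\cap B_e$. Its \emph{value} is $f_{o_e}$. Let
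\[
P_e=\{o\in O\cap B_e: o\prec o_e\},\qquad A_e=B_e\setminus P_e .
\]
We think of $e$ as a claim on one facility of $A_e$. We say that $e$ \emph{meets} a set $X\subseteq F$ if $A_e\cap X\neq\emptyset$. A collection of tokens \emph{covers} $X$ if there is an injection $\psi$ from $X$ into the collection with $i\in A_{\psi(i)}$ for all $i\in X$.

Tokens are created by the offers and are never removed. Let $\T(t)$ be the collection created strictly before time $t$, and let $n_j(t)$ be the number of its tokens that meet $B(j,t)$. Note that $n_j(t)$ is non-decreasing in $t$. The \emph{wish list} $\mathcal L_j(t)$ of agent $j$ is constructed as follows.
\begin{enumerate}
\item[(0)] Start with the empty list $\mathcal L$.
\item[(1)] For each $o\in O\cap B(j,t)$, in the order $\prec$, do
\begin{enumerate}
\item[(1-1)] If $n_j(t)+|\mathcal L|\ge r_j$, go to step (2).
\item[(1-2)] If $\T(t)\cup\mathcal L$ does not cover $\{o'\in O\cap B(j,t): o'\preceq o\}$, append to $\mathcal L$ a new token with owner $j$, ball $B(j,t)$ and label $o$.
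\end{enumerate}
\item[(2)] Set $\mathcal L_j(t):=\mathcal L$.
\end{enumerate}
An offer $(j,t,b)$ creates the tokens of $\mathcal L_j(t)$ with value at most $b$. They form an initial segment of the list, and they are created in the order of the list.

After step (1-2), the set $\{o'\in O\cap B(j,t): o'\preceq o\}$ is covered by $\T(t)\cup\mathcal L$. Indeed, the elements before $o$ were covered by induction, and if a token is appended, then $o$ can be assigned to it. Hence every created token $e$ has the following three properties.
\begin{itemize}
\item[(T1)] The tokens created before $e$ cover $P_e$.
\item[(T2)] The tokens created before $e$ do not cover $P_e\cup\{o_e\}$.
\item[(T3)] Fewer than $r_{j_e}$ of the tokens created before $e$ meet $B_e$.
\end{itemize}
Moreover, the construction of the list either ends in step (1-1), or ends with $O\cap B(j,t)$ covered. In both cases,
\begin{equation}\label{eq:list}
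n_j(t)+|\mathcal L_j(t)|\ge\min\bigl\{r_j,\ |O\cap B(j,t)|\bigr\}.
\end{equation}

\noindent\textbf{Exchanging tokens for facilities.}
We say that a set $Z\subseteq F$ \emph{honors} the token $e$ if
\[
|Z\cap B_e|\ge r_{j_e}\qquad\text{or}\qquad P_e\cup\{o_e\}\subseteq Z .
\]
The next lemma is the central step. We need the theorem of Mendelsohn and Dulmage \cite{MD}: if a bipartite graph has a matching saturating a set $X$ on one side, and a matching saturating a set $Y$ on the other side, then it has a matching saturating $X\cup Y$.

\begin{lemma}\label{lem:exchange}
Let $\T$ be any finite collection of created tokens, all honored by $Z$. Then there are distinct facilities $z_e\in Z\cap A_e$, one for each $e\in\T$.
\end{lemma}
\begin{proof}
We use induction on $|\T|$, the empty case being trivial. Let $e$ be the last created token of $\T$, and let $\T'=\T\setminus\{e\}$. By (T1), there is an injection $\psi$ covering $P_e$ by tokens created before $e$. These need not belong to $\T'$. Split $P_e\cap Z$ into
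\[
P_1=\{o\in P_e\cap Z:\psi(o)\in\T'\},\qquad P_2=\{o\in P_e\cap Z:\psi(o)\notin\T'\}.
\]
Consider the bipartite graph between $\T'$ and $Z$ in which $e'$ is adjacent to the members of $Z\cap A_{e'}$. By induction it has a matching saturating $\T'$, and $\psi$ gives a matching saturating $P_1$. So some matching $M$ saturates both. Let $R\supseteq P_1$ be the set of facilities used by $M$.

The tokens created before $e$ cover $R\cup P_2$: use $M$ on $R$, and use $\psi$ on $P_2\setminus R$. On the other hand, they do not cover $Z\cap B_e$. This follows from (T3) if $|Z\cap B_e|\ge r_{j_e}$, and from (T2) if $P_e\cup\{o_e\}\subseteq Z$. Hence there is a facility
\[
z\in(Z\cap B_e)\setminus(R\cup P_2).
\]
Since $P_e\cap Z\subseteq R\cup P_2$, we have $z\notin P_e$, and so $z\in A_e$. We extend $M$ by setting $z_e=z$.
\end{proof}

We apply the lemma first to the optimal set and then to the stable sets. For $1\le p\le r_j$, let
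\[
s_j^p=\inf\{t\ge0: n_j(t)\ge p\}.
\]

\begin{lemma}\label{lem:times}
$\E\sum_j\sum_{p\le r_j}s_j^p\le\OPT(r)$.
\end{lemma}
\begin{proof}
The set $O$ honors every token, as $P_e\cup\{o_e\}\subseteq O$. By Lemma~\ref{lem:exchange}, at most $|O|$ tokens are ever created, and they can be assigned distinct facilities $z_e\in O\cap A_e$. The definition of $A_e$ gives $z_e\succeq o_e$. Hence the total value of all created tokens is at most $f(O)$.

The labels on a wish list are distinct, and the list depends only on earlier offers. Applying Lemma~\ref{lem:rate} to the sets of labels, we obtain
\[
\E\sum_j\int_0^\infty|\mathcal L_j(t)|\,dt\le f(O).
\]
By \eqref{eq:list} and the monotonicity of $n_j$,
\[
\sum_{p=1}^{r_j}s_j^p=\int_0^\infty\bigl(r_j-n_j(t)\bigr)^+dt\le\int_0^\infty|\mathcal L_j(t)|\,dt+\int_0^\infty\bigl(r_j-|O\cap B(j,t)|\bigr)^+dt .
\]
Summing over $j$, taking expectations and using \eqref{eq:conn} gives the bound $f(O)+C_r(O)=\OPT(r)$.
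\end{proof}

\begin{lemma}\label{lem:three}
For every $j$ and $1\le p\le r_j$, we have $W_j^p(r)\le3s_j^p$.
\end{lemma}
\begin{proof}
Take any $t>s_j^p$ and any $(r\wedge p,3t)$-stable set $Z$. We have to show that $|Z\cap B(j,3t)|\ge p$.

Choose a collection $\T$ of $p$ tokens that were created before time $t$ and meet $B(j,t)$. For $e\in\T$, the ball $B_e$ has radius at most $t$ and shares a facility with $B(j,t)$. By the triangle inequality, $B_e\subseteq B(j,3t)$. So we are done if $|Z\cap B_e|\ge p$ for some $e\in\T$.

Otherwise, we claim that $Z$ honors every $e\in\T$. Consider the offer that created $e$. If it satisfies (S1), then $|Z\cap B_e|\ge\min\{r_{j_e},p\}$. As $|Z\cap B_e|<p$, this means $|Z\cap B_e|\ge r_{j_e}$. If it satisfies (S2), then $P_e\cup\{o_e\}\subseteq Z$, because these facilities lie in $B_e$ and cost at most $f_{o_e}$, which is within the budget. This proves the claim. Lemma~\ref{lem:exchange} now gives $p$ distinct facilities in $Z\cap B(j,3t)$.
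\end{proof}

\begin{lemma}\label{lem:upper}
For every $r$, we have $\sum_j\sum_{p\le r_j}x_j^p(r)\le\OPT(r)$.
\end{lemma}
\begin{proof}
For $k\le p$, Lemma~\ref{lem:three} gives $W_j^k(r)\le3s_j^k\le3s_j^p$. Thus $x_j^p(r)\le\E\,s_j^p$, and Lemma~\ref{lem:times} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If all opening costs are positive, then the scheme \eqref{eq:price} is valid and $6$-budget-balanced by Lemmas~\ref{lem:valid}, \ref{lem:lower} and~\ref{lem:upper}.

In general, add $\eta>0$ to every opening cost and let $\eta\to0$. A scheme consists of finitely many prices, and they stay bounded by \eqref{eq:bb}. Hence the schemes converge along a subsequence. Conditions (P1)--(P3) and \eqref{eq:bb} pass to the limit, since $\OPT(r)$ is continuous in the opening costs. Lemma~\ref{lem:gsp} gives the mechanism.
\end{proof}

The offers serve only to define the prices, so the mechanism itself is deterministic. Note also that (P1)--(P3) and \eqref{eq:bb} form a finite linear system. We have shown that it is feasible for $\beta=6$, and any of its solutions may be used.

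\section{Local search}\label{sec:local}

In this section the demand vector $r$ is fixed, and we write $C$ for $C_r$. A set $Z$ is \emph{feasible} if $|Z|\ge\max_j r_j$. A \emph{move} opens at most one facility and closes at most one facility. A feasible set is a \emph{local optimum} if no move decreases $f+C$.

\subsection{The locality gap}

Let $Z$ be a local optimum and $O$ an optimal set. Let $Z_j\subseteq Z$ and $O_j\subseteq O$ be the sets of $r_j$ facilities serving agent $j$ in the two solutions. We bound the cost after a move by exhibiting $r_j$ distinct open facilities for each agent. Some of the moves we test leave $Z$ unchanged; the resulting inequalities are still valid.

\begin{lemma}\label{lem:lsconn}
$C(Z)\le f(O)+C(O)$.
\end{lemma}
\begin{proof}
For each agent, fix a bijection $\sigma_j:O_j\setminus Z_j\to Z_j\setminus O_j$. For $o\in O$, test the move to $Z\cup\{o\}$, letting every agent with $o\in O_j\setminus Z_j$ replace $\sigma_j(o)$ by $o$. Local optimality gives
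\[
0\le f_o+\sum_{j:\ o\in O_j\setminus Z_j}\bigl(d(o,j)-d(\sigma_j(o),j)\bigr).
\]
The sum of these inequalities over $o\in O$ is $0\le f(O)+C(O)-C(Z)$.
\end{proof}

To bound the opening cost, we must close facilities and reroute their agents. The natural replacement for a facility may already serve the agent, in which case it cannot be used. A matching between the two solutions avoids this.

\begin{lemma}\label{lem:lsfac}
$f(Z)\le f(O)+2C(O)$.
\end{lemma}
\begin{proof}
Match every facility of $Z\cap O$ to itself. Then repeatedly match a closest pair of unmatched facilities $z\in Z$ and $o\in O$, until one side is exhausted. Write $\pi(z)$ and $\pi^{-1}(o)$ for the partners. For every $z\in Z$ and $o\in O$, whichever of the two was matched first shows that at least one of the following holds:
\begin{itemize}
\item[(a)] $z$ is matched and $d(z,\pi(z))\le d(z,o)$;
\item[(b)] $o$ is matched and $d(\pi^{-1}(o),o)\le d(z,o)$.
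\end{itemize}
We test the following moves: swap $z$ for $\pi(z)$ for each matched $z\in Z$, close each unmatched $z\in Z$, and open each unmatched $o\in O$. Each member of $Z$ and each member of $O$ takes part in exactly one of these, which we call \emph{its move}. The changes in opening cost sum to $f(O)-f(Z)$.

Fix an agent $j$. We pair $Z_j$ with $O_j$ as follows. First form all pairs $(z,\pi(z))$ with $z\in Z_j$ and $\pi(z)\in O_j$, and then pair the remaining facilities arbitrarily. In a pair $(z,o)$ of the second kind, $o$ has no partner in $Z_j$. In particular $o\notin Z_j$, since common facilities are matched to themselves. For each pair $(z,o)$ we reroute $j$ in one of three ways.

\smallskip
\emph{The pair is of the first kind.} In the move of $z$, replace $z$ by $o$. The cost changes by $d(o,j)-d(z,j)\le2d(o,j)$.

\smallskip
\emph{The pair is of the second kind and (a) holds.} In the move of $z$, replace $z$ by $\pi(z)$. This is allowed, as either $\pi(z)=z$ or $\pi(z)\notin Z$. The cost changes by at most
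\[
d(z,\pi(z))\le d(z,o)\le d(z,j)+d(o,j).
\]
In the move of $o$, replace $z$ by $o$, changing the cost by $d(o,j)-d(z,j)$. The two changes sum to at most $2d(o,j)$.

\smallskip
\emph{The pair is of the second kind and (a) fails.} Then (b) holds, and $z'=\pi^{-1}(o)$ lies in $Z\setminus Z_j$. It stays open in the move of $z$, and there we replace $z$ by $z'$. The cost changes by at most
\[
d(z',o)+d(o,j)-d(z,j)\le d(z,o)+d(o,j)-d(z,j)\le2d(o,j).
\]

Every facility of $Z_j$ is replaced in its own move. Furthermore, $j$ makes at most one replacement in each move, because the additional replacement in the second case occurs in a move that closes no member of $Z_j$. So $j$ always has $r_j$ distinct open facilities. Over all moves, her cost changes by at most $2\sum_{o\in O_j}d(o,j)$. Since no move is improving, $0\le f(O)-f(Z)+2C(O)$.
\end{proof}

Together, the two lemmas give
\[
f(Z)+C(Z)\le2f(O)+3C(O)\le3\OPT(r).
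\]
Arya et al.\ \cite{Arya} construct instances with all $r_j=1$ in which a local optimum costs arbitrarily close to $3$ times the optimum. This proves the first part of Theorem~\ref{thm:local}.

\subsection{Scaling and running time}

The second part follows by the standard modifications \cite{Arya,CG}. Assume that the input is integral. Fix a rational $\delta\in[1,2]$ and $0<\eta<1/4$, and let $\Phi(Z)=\delta f(Z)+C(Z)$. Start from $Z=F$, and make moves as long as one of them decreases $\Phi$ by more than $\eta\Phi(Z)/m$. A positive value of $\Phi$ is at least $1$, so there are $O\bigl((m/\eta)\log(2+\Phi(F))\bigr)$ iterations. Each of them evaluates $O(m^2)$ moves.

Lemmas~\ref{lem:lsconn} and~\ref{lem:lsfac} each test at most $m$ moves. Repeating their proofs with opening costs $\delta f$, we find that the final set satisfies
\[
C(Z)\le\delta f(O)+C(O)+\eta\Phi(Z),\qquad \delta f(Z)\le\delta f(O)+2C(O)+\eta\Phi(Z).
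\]
Since $\Phi(Z)\le2\bigl(f(Z)+C(Z)\bigr)$, we obtain
\[
(1-4\eta)\bigl(f(Z)+C(Z)\bigr)\le(1+\delta)f(O)+(1+2/\delta)\,C(O).
\]
Choosing $\delta$ close to $\sqrt2$ and $\eta$ small completes the proof of Theorem~\ref{thm:local}.

\section{Conclusions and further research}\label{sec:concl}

We have shown that fault tolerance costs at most a factor $2$ in the budget balance of cross-monotonic schemes for metric facility location, and nothing in the locality gap. The best budget balance factor now lies between $3$ and $6$. The factor $2$ is lost in Lemma~\ref{lem:lower}, where the same waiting time pays for both opening and connection. It would be interesting to know whether this loss is necessary.

The main remaining question is computational. Our waiting times are worst cases over all stable sets, and we have no efficient way to evaluate them. For a polynomial time mechanism, one would like a tractable relaxation of stability that is still monotone in the demands and still satisfies Lemma~\ref{lem:three} up to a constant. We have also not analyzed the social cost of the mechanism, for which \cite{BS} gives a factor $O(L\log|N|)$.

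Finally, charging each agent for her worst stable outcome gives cross-monotonic prices whenever additional demand makes stability harder to achieve. Survivable network design, where unequal requirements are again the obstacle, is a natural problem on which to try this next.

\begin{thebibliography}{99}

\bibitem{Arya} V.~Arya, N.~Garg, R.~Khandekar, A.~Meyerson, K.~Munagala, and V.~Pandit. Local search heuristics for $k$-median and facility location problems. \emph{SIAM J. Comput.}, 33(3), 2004.

\bibitem{BS} Y.~Bleischwitz and F.~Schoppmann. Group-strategyproof cost sharing for metric fault tolerant facility location. In \emph{SAGT}, 2008.

\bibitem{Bremaud} P.~Br\'emaud. \emph{Point Processes and Queues: Martingale Dynamics}. Springer, 1981.

\bibitem{BSS} J.~Byrka, A.~Srinivasan, and C.~Swamy. Fault-tolerant facility location: a randomized dependent LP-rounding algorithm. In \emph{IPCO}, 2010.

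\bibitem{CG} M.~Charikar and S.~Guha. Improved combinatorial algorithms for facility location problems. \emph{SIAM J. Comput.}, 34(4), 2005.

\bibitem{GMM} S.~Guha, A.~Meyerson, and K.~Munagala. A constant factor approximation algorithm for the fault-tolerant facility location problem. \emph{J. Algorithms}, 48(2), 2003.

\bibitem{GST} A.~Gupta, A.~Srinivasan, and \'E.~Tardos. Cost-sharing mechanisms for network design. \emph{Algorithmica}, 50(1), 2008.

\bibitem{GT} A.~Gupta and K.~Tangwongsan. Simpler analyses of local search algorithms for facility location. arXiv:0809.2554, 2008.

\bibitem{IMM} N.~Immorlica, M.~Mahdian, and V.~S. Mirrokni. Limitations of cross-monotonic cost-sharing schemes. \emph{ACM Trans. Algorithms}, 4(2), 2008.

\bibitem{JMMSV} K.~Jain, M.~Mahdian, E.~Markakis, A.~Saberi, and V.~V. Vazirani. Greedy facility location algorithms analyzed using dual fitting with factor-revealing LP. \emph{J. ACM}, 50(6), 2003.

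\bibitem{JV01} K.~Jain and V.~V. Vazirani. Applications of approximation algorithms to cooperative games. In \emph{STOC}, 2001.

\bibitem{JV03} K.~Jain and V.~V. Vazirani. An approximation algorithm for the fault tolerant metric facility location problem. \emph{Algorithmica}, 38(3), 2003.

\bibitem{KLSZ} J.~K\"onemann, S.~Leonardi, G.~Sch\"afer, and S.~H.~M. van Zwam. A group-strategyproof cost sharing mechanism for the Steiner forest game. \emph{SIAM J. Comput.}, 37(5), 2008.

\bibitem{KPR} M.~R. Korupolu, C.~G. Plaxton, and R.~Rajaraman. Analysis of a local search heuristic for facility location problems. \emph{J. Algorithms}, 37(1), 2000.

\bibitem{MRS} A.~Mehta, T.~Roughgarden, and M.~Sundararajan. Beyond Moulin mechanisms. \emph{Games Econom. Behav.}, 67(1), 2009.

\bibitem{MD} N.~S. Mendelsohn and A.~L. Dulmage. Some generalizations of the problem of distinct representatives. \emph{Canad. J. Math.}, 10, 1958.

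\bibitem{Meyerson} A.~Meyerson. Online facility location. In \emph{FOCS}, 2001.

\bibitem{Moulin} H.~Moulin. Incremental cost sharing: characterization by coalition strategy-proofness. \emph{Soc. Choice Welf.}, 16(2), 1999.

\bibitem{MS} H.~Moulin and S.~Shenker. Strategyproof sharing of submodular costs: budget balance versus efficiency. \emph{Econom. Theory}, 18(3), 2001.

\bibitem{PT} M.~P\'al and \'E.~Tardos. Group strategyproof mechanisms via primal-dual algorithms. In \emph{FOCS}, 2003.

\bibitem{SS} C.~Swamy and D.~B. Shmoys. Fault-tolerant facility location. \emph{ACM Trans. Algorithms}, 4(4), 2008.

\end{thebibliography}

\end{document}
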